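\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Gam}{\widetilde{\Gamma}_0(N)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A short proof of the converse theorems for automorphic distributions and Maass forms of level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the converse theorems of Miyazaki, Sato, Sugiyama and Ueno for automorphic distributions and Maass forms of integral and half-integral weight. The functional equations are tested only against functions with compact support in $\R^\times$. The dilates of one further test function give the untwisted summation formula, and automorphy for $\Gamma_0(N)$ follows from an argument on singular supports. The proof also shows that the conditions on residues and special values of the twisted $L$-functions can be dropped, except for one condition at $s=0$ for a discrete set of parameters.
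\end{abstract}

\section*{Introduction}

Weil's converse theorem \cite{Weil} recognizes a holomorphic modular form of level $N$ from the functional equations of its $L$-function and of the twists by Dirichlet characters. Miyazaki, Sato, Sugiyama and Ueno \cite[Theorems 4.2 and 4.3]{MSSU} obtained theorems of this kind for automorphic distributions and for Maass forms of integral and half-integral weight. In this paper we prove both theorems by a short argument and under weaker hypotheses.

{\bf 0.1}\quad
Throughout, $\ell$ is an integer, $N$ is a positive integer which is divisible by $4$ if $\ell$ is odd, and $\lambda$ is a complex number with
\begin{equation}\label{eq:lambda}
\lambda\notin\tfrac12-\tfrac12\Z_{\ge0},\qquad\text{that is,}\qquad 2-2\lambda\notin\Z_{>0}.
\end{equation}
From analytic properties of the Dirichlet series $\xi_\pm(\alpha;s)=\sum_{n\ge1}\alpha(\pm n)n^{-s}$ and $\xi_\pm(\beta;s)$, and of their twists, one wants to deduce three statements.
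\begin{enumerate}
\def\labelenumi{(\Roman{enumi})}
\item For every $f$ in the principal series $\V$ attached to $\lambda,\ell$,
\begin{equation}\label{eq:sum}
\alpha(\infty)f(\infty)+\sum_{n\in\Z}\alpha(n)\F f(n)
=\beta(\infty)f_\infty(\infty)+\sum_{n\in\Z}\beta(n)\F f_\infty\Bigl(\frac nN\Bigr).
\end{equation}
\item The left hand side is a distribution $T$ automorphic for $\Gam$ with a given character $\chi$.
\item The Poisson transform of $T$ is a Maass form of weight $\ell/2$ with an explicit Fourier expansion.
\end{enumerate}

{\bf 0.2}\quad
The proof of (I) in \cite{MSSU} rests on a theory of local zeta functions for arbitrary $f\in\V$, including their continuation, residues, functional equation and growth. Miyazaki \cite{Miyazaki}, who extended the theorems to real weights, avoids this generalized local functional equation. He first proves the formula on $C_0^\infty(\R^\times)$, which is the setting of Suzuki \cite{Suzuki}. He then characterizes, by the poles of the Dirichlet series, the formulas that extend to $\V$.

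In \S2 we follow Miyazaki's order of argument. The first part is Hecke's shift of contour, with a residual function as in Bochner \cite{Bochner}; it corresponds to \cite[Theorem 2.2 (ii)]{Miyazaki}. The extension to $\V$ takes only a few lines here. The two sides of \eqref{eq:sum} differ by derivatives of delta functions, and the dilates of a single test function show that a $j$-th derivative would produce a pole at $s=j+1$. The passage from an identity of distributions off a point to an identity across it is also central in the work of Miller and Schmid \cite{MS1}, \cite{MS2}.

{\bf 0.3}\quad
The main new step is the proof of (II) in \S3. In \cite{MSSU} a formula like \eqref{eq:sum} is established on all of $\V$ for every twist, and its four constant terms are matched by a list of conditions on residues and special values. We do not need these formulas. Put $D_\gamma=T-\overline{\chi(\gamma)}\,\gamma T$. If the lower right entry of $\gamma$ is a suitable prime, then the twisted functional equations, whatever their residues, show that $D_\gamma$ is smooth on $\R$ away from the point $\gamma(0)$. Multiplying $\gamma$ on the right by a translation moves this point but does not change $D_\gamma$. So there is no singularity, and it follows quickly that $D_\gamma=0$.

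The matrix identity used in \S3 and the use of primes in progressions are due to Weil. As in Razar \cite{Razar}, Diamantis--Goldfeld \cite{DG} and \cite{MSSU}, the principal characters are included among the twists. Converse theorems that tolerate poles of the twists are known in other settings; see Booker--Krishnamurthy \cite{BK} and Neururer--Oliver \cite{NO}. No result of \cite{MSSU} or \cite{Miyazaki} is used below.

\subsubsection*{Notation}
Complex powers are principal values, $\mathcal H$ is the upper half plane, $\e[x]=e^{2\pi ix}$ and $\widehat f(t)=\int_\R f(x)\e[xt]\,dx$. The symbol $\left(\frac cd\right)$ is that of \cite{Shimura}, and $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. We abbreviate
\[
\epsilon_+=i^\ell,\qquad \epsilon_-=1,\qquad s'=2-2\lambda-s .
\]

\section{Preliminaries}

This section sets up the objects that occur in the theorems.

\subsection{The covering group}

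For $g=\mat abcd\in SL_2(\R)$ and $\eta^4=1$, let $[g,\eta]$ be the pair $(g,\varphi)$, where $\varphi(z)=\eta\,(cz+d)^{1/2}$ on $\mathcal H$. These pairs form a group $\widetilde G$ under $(g_1,\varphi_1)(g_2,\varphi_2)=(g_1g_2,\varphi_1(g_2z)\varphi_2(z))$. Put
\[
\tilde n(u)=\left[\mat1u01,1\right],\qquad
\delta=\left[\mat10N1,1\right],\qquad
\tilde w_M=[w_M,1],\quad w_M=\mat0{-1/\sqrt M}{\sqrt M}0 .
\]
The group $\Gam$ consists of the elements $[\gamma,\pm1]$ if $\ell$ is even, and of the elements $\gamma^*=[\gamma,\varepsilon_d^{-1}\left(\frac cd\right)]$ if $\ell$ is odd, where $\gamma=\mat abcd$ runs over $\Gamma_0(N)$. It contains $\tilde n(1)$ and $\delta$. A Dirichlet character $\chi$ mod $N$ gives the character $[\gamma,\eta]\mapsto\chi(d)$ of $\Gam$. For odd $\ell$ we recall from \cite[Proposition 1.4 and its proof]{Shimura} that
\begin{equation}\label{eq:fricke}
\tilde w_N\gamma^*\tilde w_N^{-1}=(w_N\gamma w_N^{-1})^*\,\bigl[1_2,\left(\tfrac Nd\right)\bigr].
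\end{equation}

\begin{lemma}\label{lem:group}
We have $\delta\tilde w_N=\tilde w_N\tilde n(-1)$. If $\gamma=\mat am{kN}r\in\Gamma_0(N)$ and $r>0$, then
\[
[\gamma,1]\,\tilde w_N\,\tilde n(k/r)=\tilde n(m/r)\,\tilde w_{Nr^2}.
\]
\end{lemma}

\begin{proof}
The matrices multiply as stated. For the second components, apply the rule $(z_1/z_2)^{1/2}z_2^{1/2}=z_1^{1/2}$ $(z_1,z_2\in\mathcal H)$ to $(z_1,z_2)=(z-1,z)$ and to $(rz,z+k/r)$.
\end{proof}

\subsection{The principal series}

Let $\V$ be the space of $f\in C^\infty(\R)$ for which
\[
f_\infty(x)=(\sgn x)^{\ell/2}|x|^{-2\lambda}f(-1/x)
\]
extends smoothly to $x=0$, and put $f(\infty)=f_\infty(0)$. Note that $(f_\infty)_\infty=i^\ell f$. Thus $\V$ is the space of smooth sections of a line bundle on $\mathbb P^1(\R)$. Its topology is given by the norms $\|f\|_m=\max_{j\le m,\,|x|\le1}(|f^{(j)}(x)|+|f_\infty^{(j)}(x)|)$. The group $\widetilde G$ acts by
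\begin{equation}\label{eq:pi}
\pi([g,\eta])f(x)=(\kappa\eta)^{-\ell}\,|a-cx|^{-2\lambda}f(g^{-1}x),
\end{equation}
where $\kappa=1$ if $a-cx>0$, and otherwise $\kappa=i$ for $c\ge0$ and $\kappa=-i$ for $c<0$.

A {\it distribution} is a continuous linear form $S$ on $\V$. We put $\tilde gS=S\circ\pi(\tilde g^{-1})$; the support of $\tilde gS$ in $\mathbb P^1(\R)$ is the image under $g$ of that of $S$. In particular
\begin{equation}\label{eq:actions}
\begin{gathered}
(\tilde n(-u)S)(f)=S(f(x-u)),\qquad (\tilde w_MS)(f)=M^\lambda S(f_\infty(Mx)),\\
[1_2,\eta]S=\eta^\ell S,\qquad [-1_2,\eta]S=(i\eta)^\ell S .
\end{gathered}
\end{equation}
We call $S$ {\it automorphic with character $\chi$} if $\tilde\gamma S=\chi(\tilde\gamma)S$ for all $\tilde\gamma\in\Gam$. We say that $S$ has {\it density} $P$ on an open set $U\subset\R$ if $S(f)=\int Pf\,dx$ for all $f\in C_0^\infty(U)$.

\subsection{The Fourier transform}

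Let $f\in\V$. Since $f(\pm x)=\epsilon_\pm^{-1}x^{-2\lambda}f_\infty(\mp1/x)$ for $x>0$, we have
\begin{equation}\label{eq:decay}
|f^{(m)}(x)|\le C_m\|f\|_m(1+|x|)^{-2\Re\lambda-m}.
\end{equation}
Taylor's formula for $f_\infty$ gives expansions $f(\pm x)\sim\sum_{j\ge0}f_j^\pm x^{-2\lambda-j}$ as $x\to\infty$. For any integer $m\ge0$ with $m>1-2\Re\lambda$, put
\begin{align}
\F f(y)&=(-2\pi iy)^{-m}\,\widehat{f^{(m)}}(y)\qquad(y\ne0),\label{eq:Fy}\\
\F f(0)&=\int_{-1}^1f\,dx+\sum_\pm\biggl\{\int_1^\infty\Bigl(f(\pm x)-\sum_{j<m}f_j^\pm x^{-2\lambda-j}\Bigr)dx
+\sum_{j<m}\frac{f_j^\pm}{2\lambda+j-1}\biggr\}.\label{eq:F0}
\end{align}
These values do not depend on $m$, and $\F f=\widehat f$ if $f$ is rapidly decreasing or $\Re\lambda>\frac12$. The number \eqref{eq:F0} is the value at $s=1$ of the continued integral $\int_\R|x|^{s-1}f\,dx$, as in \cite[\S2.3]{MSSU}. It is also the constant term in the expansion of $\int_{-X}^Xf\,dx$ as $X\to\infty$. The other terms are multiples of the powers $X^{1-2\lambda-j}$, and by \eqref{eq:lambda} none of these is constant.

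\begin{lemma}\label{lem:fourier}
$(1)$ The form $f\mapsto\F f(0)$ is continuous, and $|\F f(y)|\le C_m\|f\|_m|y|^{-m}$ for $y\neq0$ and all large $m$.

$(2)$ If $g(x)=f(t(x-u))$ with $t>0$ and $u\in\R$, then $g(\infty)=t^{-2\lambda}f(\infty)$ and $\F g(y)=t^{-1}\e[uy]\F f(y/t)$ for all $y\in\R$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:decay} and Taylor's bound for the remainder in \eqref{eq:F0}. In (2) only the case $y=0$ needs comment. We have $t\int_{-X}^Xg=\int_{-t(X+u)}^{t(X-u)}f$. Expanding $(t(X\pm u))^{1-2\lambda-j}$ produces only powers $X^{1-2\lambda-k}$ with $k\ge j$, so the constant term is still $\F f(0)$.
\end{proof}

Consequently, for any family $\alpha=\{\alpha(n)\}_{n\in\Z\cup\{\infty\}}$ of polynomial growth,
\[
T_\alpha(f)=\alpha(\infty)f(\infty)+\sum_{n\in\Z}\alpha(n)\F f(n)
\]
is a distribution fixed by $\tilde n(1)$.

\subsection{Poisson transform and Maass forms}

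Write $z=x+iy$ and $(F|\tilde g)(z)=\varphi(z)^{-\ell}F(gz)$ for $\tilde g=(g,\varphi)$. This action commutes with $\Delta=-y^2(\partial_x^2+\partial_y^2)+\frac{i\ell y}2(\partial_x+i\partial_y)$. A {\it Maass form} of weight $\ell/2$ with character $\chi$ is a smooth eigenfunction $F$ of $\Delta$ such that $F|\tilde\gamma=\chi(\tilde\gamma)F$ for $\tilde\gamma\in\Gam$, and such that $F|[A,1]$ is bounded by a power of $y$ as $y\to\infty$ for each $A\in SL_2(\Z)$. With $W_{\mu,\nu}$ the Whittaker function, put
\begin{align*}
\omega_n(y)&=\frac{i^{-\ell/2}\pi^\lambda|n|^{\lambda-1}}{\Gamma(\lambda+\sgn(n)\ell/4)}\,y^{-\ell/4}\,
W_{\sgn(n)\ell/4,\,\lambda-1/2}(4\pi|n|y)\qquad(n\ne0),\\
\omega_0(y)&=\frac{i^{-\ell/2}\,2\pi\,2^{1-2\lambda}\,\Gamma(2\lambda-1)}{\Gamma(\lambda+\ell/4)\Gamma(\lambda-\ell/4)}\,y^{1-\lambda-\ell/4},\\
F_\alpha(z)&=\alpha(\infty)y^{\lambda-\ell/4}+\sum_{n\in\Z}\alpha(n)\,\omega_n(y)\,\e[nx].
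\end{align*}
The Poisson transform of a distribution $S$ is $\mathcal PS(z)=S(p_z)$, where
\[
p_z(u)=y^{\lambda-\ell/4}|z-u|^{-2\lambda+\ell/2}(z-u)^{-\ell/2}.
\]
Comparing moduli and arguments in $gz-u=(a-cu)(z-g^{-1}u)/(cz+d)$ gives $\pi(\tilde g)p_z=\varphi(z)^{-\ell}p_{gz}$. Hence
\begin{equation}\label{eq:equiv}
(\mathcal PS)|\tilde g=\mathcal P(\tilde g^{-1}S).
\end{equation}

\begin{lemma}\label{lem:poisson}
We have $\mathcal PT_\alpha=F_\alpha$. If $T_\alpha$ is automorphic with character $\chi$, then $F_\alpha$ is a Maass form with character $\chi^{-1}$ and eigenvalue $(\lambda-\ell/4)(1-\lambda-\ell/4)$.
\end{lemma}

\begin{proof}
We have $p_i(u)=i^{-\ell/2}(1+iu)^{-\lambda-\ell/4}(1-iu)^{-\lambda+\ell/4}$, $(p_i)_\infty=i^{\ell/2}p_i$, and $p_z(u)=y^{-\lambda-\ell/4}p_i((u-x)/y)$. By Lemma \ref{lem:fourier},
\[
\mathcal PT_\alpha(z)=\alpha(\infty)y^{\lambda-\ell/4}+y^{1-\lambda-\ell/4}\sum_{n\in\Z}\alpha(n)\F p_i(ny)\e[nx]=O(y^B+y^{-B})
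\]
for some $B$. For $\Re\lambda>\frac12$, the identity $y^{1-\lambda-\ell/4}\F p_i(ny)=\omega_n(y)$ is the classical integral \cite[3.384.9]{GR} if $n\ne0$, and Cauchy's beta integral if $n=0$. By \eqref{eq:Fy} and \eqref{eq:F0} both sides are holomorphic in $\lambda$ on the connected set \eqref{eq:lambda}, so the identity holds there.

The map $z\mapsto p_z\in\V$ is smooth, and $p_z(u)=y^{\lambda-\ell/4}|\tilde w_1\tilde n(-u)$ is an eigenfunction of $\Delta$ with the stated eigenvalue. So is $F_\alpha$, therefore. The transformation law follows from \eqref{eq:equiv}. Finally, the modulus of $F_\alpha|[A,1]$ has period $N$. For $|x|\le N$ and $y\ge1$ we have $y^{-1}\ll\Im Az\le y$, so the bound above gives the growth condition.
\end{proof}

\section{$L$-functions and the summation formula}

\subsection{Test functions supported in $\R^\times$}

For a sequence $\alpha$ of polynomial growth, put $\xi_e=\xi_++\xi_-$ and
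\[
\Lambda_\pm(\alpha;s)=(2\pi)^{-s}\Gamma(s)\bigl(e^{\pm\pi is/2}\xi_+(\alpha;s)+e^{\mp\pi is/2}\xi_-(\alpha;s)\bigr).
\]
We call two such sequences $\alpha,\beta$ a {\it Hecke pair of level $M$} if the following conditions hold.
\begin{enumerate}
\def\labelenumi{(\roman{enumi})}
\item For some polynomial $Q\ne0$, the functions $Q(s)\xi_\pm(\alpha;s)$ and $Q(s)\xi_\pm(\beta;s)$ are entire and of finite order in every vertical strip.
\item $\Lambda_\pm(\alpha;s)=\epsilon_\pm M^{s'}\Lambda_\mp(\beta;s')$.
\end{enumerate}
Then $\Lambda_\pm(\alpha;s)$ is holomorphic far to the right and, by (ii), far to the left, so it has finitely many poles $s_0$. Given any values $\alpha(0),\beta(0)$, define a function on $\R^\times$ by
\begin{equation}\label{eq:R}
R_{\alpha,\beta}(\pm x)=\alpha(0)-\epsilon_\pm\beta(0)x^{2\lambda-2}+\sum_{s_0}\Res_{s=s_0}\Lambda_\pm(\alpha;s)x^{-s}\qquad(x>0).
\end{equation}
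On each half-line this is a finite linear combination of functions $|x|^\mu(\log|x|)^k$.

\begin{proposition}\label{prop:hecke}
For a Hecke pair of level $M$ and $f\in C_0^\infty(\R^\times)$,
\[
\sum_{n\in\Z}\alpha(n)\widehat f(n)-\sum_{n\in\Z}\beta(n)\widehat{f_\infty}\Bigl(\frac nM\Bigr)=\int_\R R_{\alpha,\beta}(x)f(x)\,dx .
\]
\end{proposition}

\begin{proof}
The functions $\Phi_\pm(f;s)=\int_0^\infty f(\pm x)x^{s-1}dx$ are entire and decrease rapidly in vertical strips. For $\Re s>0$ we have Tate's formula
\[
\int_0^\infty\widehat f(\pm y)y^{s-1}dy=(2\pi)^{-s}\Gamma(s)\bigl(e^{\pm\pi is/2}\Phi_+(f;1-s)+e^{\mp\pi is/2}\Phi_-(f;1-s)\bigr);
\]
to see it, insert a factor $e^{-\nu y}$, exchange the integrals and let $\nu\to+0$. By Mellin inversion, for large $\sigma$,
\begin{equation}\label{eq:mellin}
\sum_{n\ne0}\alpha(n)\widehat f(n)=\frac1{2\pi i}\int_{\Re s=\sigma}\sum_\pm\Lambda_\pm(\alpha;s)\Phi_\pm(f;1-s)\,ds .
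\end{equation}
By Stirling's formula and (ii), $\Lambda_\pm(\alpha;s)$ has polynomial growth on the lines $\Re s=\sigma$ and $\Re s'=\sigma$. By (i) and the Phragm\'en--Lindel\"of principle the same holds between them, away from the poles. So we may move the contour to $\Re s'=\sigma$.

The substitution $x\mapsto1/x$ gives $\epsilon_\pm\Phi_\pm(f;1-s)=\Phi_\mp(f_\infty;1-s')$. With (ii), this turns the integrand into $M^{s'}\sum_\pm\Lambda_\mp(\beta;s')\Phi_\mp(f_\infty;1-s')$. As in \eqref{eq:mellin}, the new integral equals $\sum_{n\ne0}\beta(n)\widehat{f_\infty}(n/M)$. The residues give the last term of \eqref{eq:R}. The terms $n=0$ give the first two, because $\widehat{f_\infty}(0)=\sum_\pm\epsilon_\pm\Phi_\pm(f;2\lambda-1)$.
\end{proof}

\subsection{The summation formula on $\V$}

Let $\alpha,\beta$ be sequences of polynomial growth indexed by $\Z\setminus\{0\}$. The hypotheses of \cite[\S3.2]{MSSU} are as follows.
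\begin{description}
\item[{[A1]}] Condition (i) holds with $Q(s)=(s-1)(s-2+2\lambda)$.
\item[{[A2]}] $\Res_{s=1}\xi_+(\alpha;s)=\Res_{s=1}\xi_-(\alpha;s)$, and likewise for $\beta$.
\item[{[A3]}] Condition (ii) holds with $M=N$.
\item[{[A4]}] If $2\lambda=q$ is an integer $\ge4$, then $\xi_+(\alpha;-k)+(-1)^k\xi_-(\alpha;-k)=0$ for $1\le k\le q-3$. If $\lambda=1$, then $\xi_e(\alpha;s)$ and $\xi_e(\beta;s)$ are holomorphic at $s=0$; if moreover $4\mid\ell$, so are $\xi_\pm(\alpha;s)$ and $\xi_\pm(\beta;s)$.
\end{description}
Write $\rho_\alpha=\Res_{s=0}\xi_+(\alpha;s)$ and $\rho_\beta=\Res_{s=0}\xi_+(\beta;s)$. The four remaining coefficients are defined by
\begin{equation}\label{eq:cinfty}
\alpha(\infty)=N\Res_{s=1}\xi_+(\beta;s),\qquad \beta(\infty)=i^{-\ell}\Res_{s=1}\xi_+(\alpha;s),
\end{equation}
\begin{equation}\label{eq:czero}
(\alpha(0),\beta(0))=
\begin{cases}
\bigl(-\xi_e(\alpha;0),\ -\xi_e(\beta;0)\bigr)&(\lambda\ne1),\\[2pt]
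\bigl(c_0-\frac12\xi_e(\alpha;0),\ c_0-\frac12\xi_e(\beta;0)\bigr)&(\lambda=1,\ 4\mid\ell),\\[2pt]
\bigl(\frac{2\pi i\rho_\beta}{1-i^{-\ell}},\ \frac{2\pi i\rho_\alpha}{i^\ell-1}\bigr)&(\lambda=1,\ 4\nmid\ell),
\end{cases}
\end{equation}
where $c_0$ is a constant.

\begin{theorem}\label{thm:sum}
Under {\rm[A1]--[A4]}, the formula \eqref{eq:sum} holds for every $f\in\V$.
\end{theorem}

We first check that \eqref{eq:czero} is the choice that cancels the residues in \eqref{eq:R}.

\begin{lemma}\label{lem:R}
Under {\rm[A1]--[A4]}, we have $R_{\alpha,\beta}=0$.
\end{lemma}

\begin{proof}
By [A2], $\Lambda_\pm(\alpha;s)$ and $\Lambda_\pm(\beta;s)$ are holomorphic at $s=1$. Their poles thus lie in $\Z_{\le0}\cup\{2-2\lambda\}$. By [A3], at a pole $s\ne0,2-2\lambda$ of $\Lambda_\pm(\alpha;s)$ both $s$ and $s'$ are negative integers. Then $2\lambda\in\Z$ and $1\le-s\le2\lambda-3$, and [A4] excludes such a pole.

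If $\lambda\ne1$, the pole at $s=0$ is at most simple, with residue $\xi_e(\alpha;0)=-\alpha(0)$. By [A3] and the same fact for $\beta$, the pole at $s=2-2\lambda$ is at most simple, with residue $\epsilon_\pm\beta(0)$.

If $\lambda=1$, then by [A4] the only pole $s=0$ is at most simple. Computing its residue $r_\pm$ from both sides of [A3] gives
\begin{equation}\label{eq:one}
r_\pm=\xi_e(\alpha;0)\pm\pi i\rho_\alpha=-\epsilon_\pm\bigl(\xi_e(\beta;0)\mp\pi i\rho_\beta\bigr).
\end{equation}
We need $r_\pm=\epsilon_\pm\beta(0)-\alpha(0)$. If $4\mid\ell$, this is clear since $\rho_\alpha=\rho_\beta=0$. Otherwise it follows on solving $r_+-r_-=2\pi i\rho_\alpha$ and $i^{-\ell}r_+-r_-=2\pi i\rho_\beta$ for $r_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $D(f)$ be the left hand side of \eqref{eq:sum} minus the right hand side. By Proposition \ref{prop:hecke} and Lemma \ref{lem:R}, the distribution $D$ is supported in $\{0,\infty\}$. It is therefore a finite sum \cite[Theorem 2.3.4]{Hormander}
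\[
D(f)=\sum_{j\ge0}\bigl(A_jf^{(j)}(0)+B_jf_\infty^{(j)}(0)\bigr).
\]
Fix a nonzero $\phi\ge0$ in $C_0^\infty(0,\infty)$, and put $\Phi(s)=\int_0^\infty\phi(y)y^{s-1}dy$. Let $h$ be the Schwartz function with $\widehat h=\phi$. Then $h\in\V$, all derivatives of $h_\infty$ vanish at $0$, and
\[
h^{(j)}(0)=(-2\pi i)^j\Phi(j+1)\ne0 .
\]
Take $f(x)=h(tx)$, so that $f_\infty(x)=t^{-2\lambda}h_\infty(x/t)$, and multiply by $t$. By Lemma \ref{lem:fourier}, as $t\to\infty$,
\[
\sum_{n\ge1}\alpha(n)\phi(n/t)=\sum_jA_jh^{(j)}(0)\,t^{j+1}+i^\ell\beta(\infty)h(0)\,t+\beta(0)\F h_\infty(0)\,t^{2-2\lambda}+O(t^{-K})
\]
for every $K$. The left hand side vanishes for small $t$, and its integral against $t^{-s-1}dt$ is $\xi_+(\alpha;s)\Phi(s)$ for large $\Re s$. A term $Ct^\mu$ on the right contributes the polar part $C/(s-\mu)$. Since $2-2\lambda\ne j+1$ by \eqref{eq:lambda}, we obtain
\[
\Res_{s=j+1}\xi_+(\alpha;s)=(-2\pi i)^jA_j+\begin{cases}i^\ell\beta(\infty)&(j=0),\\0&(j\ge1).\end{cases}
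\]
By [A1] and \eqref{eq:cinfty}, all $A_j$ vanish. The choice $f_\infty(x)=h(tx)$ exchanges the roles of the two sides and gives in the same way
\[
N^{j+1}\Res_{s=j+1}\xi_+(\beta;s)=-(-2\pi i)^jB_j+\begin{cases}\alpha(\infty)&(j=0),\\0&(j\ge1).\end{cases}
\]
So all $B_j$ vanish as well.
\end{proof}

Put $\beta^\vee(\infty)=N^\lambda\beta(\infty)$ and $\beta^\vee(n)=N^{1-\lambda}\beta(n)$ for $n\in\Z$, and write $T=T_\alpha$, $T^\vee=T_{\beta^\vee}$. By \eqref{eq:actions} and Lemma \ref{lem:fourier}, formula \eqref{eq:sum} is the first of the relations
\begin{equation}\label{eq:inv}
T=\tilde w_NT^\vee,\qquad \tilde n(1)T=T,\qquad \delta T=T .
\end{equation}
The third follows from the first by Lemma \ref{lem:group}, since $\tilde n(1)$ fixes $T^\vee$.

\section{The converse theorems}

\subsection{Statements}

Let $\chi$ be a Dirichlet character mod $N$ with $\chi(-1)=i^\ell$ if $\ell$ is even and $\chi(-1)=1$ if $\ell$ is odd. Let $\mathbb P_N$ be a set of odd primes not dividing $N$ which meets every progression $\{aj+b\mid j\in\Z_{>0}\}$ with $a,b$ positive and coprime. It then meets each such progression infinitely often. For $r\in\mathbb P_N$ and a Dirichlet character $\psi$ mod $r$, possibly principal, put
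\[
\tau_\psi(n)=\sum_{m=1}^{r-1}\psi(m)\e[mn/r],\qquad
\psi^*(k)=\overline{\psi(k)}\Bigl(\frac kr\Bigr)^\ell .
\]
Let $C_{\ell,r}=1$ for even $\ell$ and $C_{\ell,r}=\varepsilon_r^\ell$ for odd $\ell$. The twisted sequences are, for $n\in\Z$,
\[
\alpha_\psi(n)=\tau_\psi(n)\alpha(n),\qquad
\beta_\psi(n)=\overline{\chi(r)}\,C_{\ell,r}\,\psi^*(-N)\,r^{2\lambda-2}\,\tau_{\psi^*}(n)\beta(n).
\]
We call $(\lambda,\ell)$ {\it exceptional} if $2\lambda\in\Z$ and $\ell\equiv4\lambda\pmod4$. This never happens for odd $\ell$. Our hypotheses on the twists are the following.
\begin{description}
\item[{[B1]}] $\alpha_\psi,\beta_\psi$ form a Hecke pair of level $Nr^2$.
\item[{[B2]}] If $(\lambda,\ell)$ is exceptional, then $\xi_\pm(\alpha_\psi;s)$ are holomorphic at $s=0$, and $\xi_e(\alpha_\psi;0)$ equals $-\alpha_\psi(0)$ if $\lambda\ne1$ and $\beta_\psi(0)-\alpha_\psi(0)$ if $\lambda=1$.
\end{description}

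\begin{theorem}\label{thm:main}
Assume {\rm[A1]--[A4]}, and assume {\rm[B1]} and {\rm[B2]} for all $r\in\mathbb P_N$ and all $\psi$ mod $r$. Then \eqref{eq:sum} holds on $\V$, and its left hand side $T$ is automorphic for $\Gam$ with character $\chi$.
\end{theorem}

\begin{theorem}\label{thm:maass}
Under the same assumptions, $F_\alpha$ and $G_\beta:=F_{\beta^\vee}$ are Maass forms for $\Gam$ of weight $\ell/2$ and eigenvalue $(\lambda-\ell/4)(1-\lambda-\ell/4)$. Their characters are $\chi^{-1}$ and $\chi_{N,\ell}^{-1}$, where $\chi_{N,\ell}(d)=\overline{\chi(d)}\left(\frac Nd\right)^\ell$. Moreover $F_\alpha|\tilde w_N=G_\beta$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 4.2 and 4.3]{MSSU}, where [A1]--[A4] and five conditions $\mathrm{[A1]}_{r,\psi}$--$\mathrm{[A5]}_{r,\psi}$ are assumed. Indeed, $\mathrm{[A1]}_{r,\psi}$ and $\mathrm{[A3]}_{r,\psi}$ are [B1] with $Q(s)=(s-1)(s-2+2\lambda)$.

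Suppose that $(\lambda,\ell)$ is exceptional. If $\lambda\ne1$, this $Q$ gives holomorphy at $0$, and $\mathrm{[A5]}_{r,\psi}$(1) reads $\xi_e(\alpha_\psi;0)=\tau_\psi(0)\xi_e(\alpha;0)$, which is $-\alpha_\psi(0)$. If $\lambda=1$, then $4\mid\ell$, holomorphy at $0$ is part of $\mathrm{[A4]}_{r,\psi}$, and $\mathrm{[A5]}_{r,\psi}$(1) reads
\[
\xi_e(\alpha_\psi;0)=\tau_\psi(0)\Bigl(\tfrac12\bigl(\overline{\chi(r)}+1\bigr)\xi_e(\alpha;0)+c_0\bigl(\overline{\chi(r)}-1\bigr)\Bigr).
\]
Since $\xi_e(\beta;0)=-\xi_e(\alpha;0)$ by \eqref{eq:one}, the right hand side equals $\tau_\psi(0)(\overline{\chi(r)}\beta(0)-\alpha(0))=\beta_\psi(0)-\alpha_\psi(0)$. So [B2] holds in both cases. The remaining conditions of \cite{MSSU} on the twists are not needed.
\end{remark}

Theorem \ref{thm:maass} follows at once from Theorem \ref{thm:main}. For $\gamma=\mat abcd\in\Gamma_0(N)$, the lower right entry of $w_N\gamma w_N^{-1}$ is $a\equiv d^{-1}\pmod N$. Hence $T^\vee=\tilde w_N^{-1}T$ is automorphic with character $\chi_{N,\ell}$, where for odd $\ell$ we use \eqref{eq:fricke}. Now apply Lemma \ref{lem:poisson} to $T$ and $T^\vee$, and \eqref{eq:equiv} to $\tilde w_N$.

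\subsection{Proof of Theorem \ref{thm:main}}

Formula \eqref{eq:sum} is Theorem \ref{thm:sum}. It remains to show that
\[
D_{\tilde\gamma}=T-\overline{\chi(\tilde\gamma)}\,\tilde\gamma T
\]
vanishes for every $\tilde\gamma=[\gamma,\eta]\in\Gam$. By \eqref{eq:inv},
\begin{equation}\label{eq:cocycle}
D_{\tilde\gamma\tilde n(j)}=D_{\tilde\gamma}\quad(j\in\Z),\qquad
D_{\delta^{-1}\tilde\gamma}=\delta^{-1}D_{\tilde\gamma}.
\end{equation}
The twisted functional equations enter only through the next lemma.

\begin{lemma}\label{lem:twist}
If $\gamma=\mat am{kN}r$ with $r\in\mathbb P_N$, then on $\R\setminus\{m/r\}$ the distribution $D_{\tilde\gamma}$ has the density
\[
\frac1{r-1}\sum_{\psi\bmod r}\overline{\psi(m)}\,R_{\alpha_\psi,\beta_\psi}\Bigl(x-\frac mr\Bigr).
\]
\end{lemma}

\begin{proof}
We have $\eta^\ell=C_{\ell,r}\left(\frac{-kN}r\right)^\ell$. For even $\ell$ both sides are $1$, and for odd $\ell$ this follows from $\varepsilon_r^{-1}=\varepsilon_r\left(\frac{-1}r\right)$. By Lemma \ref{lem:group} and \eqref{eq:inv},
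\[
E_m:=\tilde n(-m/r)D_{\tilde\gamma}
=\tilde n(-m/r)T-\overline{\chi(r)}\,C_{\ell,r}\Bigl(\frac{-kN}r\Bigr)^\ell\,\tilde w_{Nr^2}\,\tilde n(-k/r)T^\vee .
\]
Since $kmN\equiv-1\pmod r$, the right hand side depends only on $m$ mod $r$. Every class $m$ prime to $r$ occurs, the map $m\mapsto k$ permutes these classes, and $\psi(m)\left(\frac{-kN}r\right)^\ell=\psi^*(-N)\psi^*(k)$. Therefore \eqref{eq:actions} gives, for $f\in C_0^\infty(\R^\times)$,
\[
\sum_{m=1}^{r-1}\psi(m)E_m(f)=\sum_{n\in\Z}\alpha_\psi(n)\widehat f(n)-\sum_{n\in\Z}\beta_\psi(n)\widehat{f_\infty}\Bigl(\frac n{Nr^2}\Bigr).
\]
By [B1] and Proposition \ref{prop:hecke} this equals $\int R_{\alpha_\psi,\beta_\psi}f\,dx$. The lemma follows by orthogonality of characters.
\end{proof}

Now let $\gamma=\mat abcd\in\Gamma_0(N)$ be arbitrary. If $c=0$, then $D_{\tilde\gamma}=0$ by \eqref{eq:actions}, \eqref{eq:cocycle} and the condition on $\chi(-1)$. So we may assume $c\ne0$.

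\medskip\noindent
{\it Step 1. On $\R$, the distribution $D_{\tilde\gamma}$ has a polynomial density $P$.}
The matrix $\gamma\mat1j01$ has second column $(aj+b,cj+d)$, and the set $J=\{j\in\Z\mid cj+d\in\mathbb P_N\}$ is infinite. By \eqref{eq:cocycle} and Lemma \ref{lem:twist}, for each $j\in J$ the distribution $D_{\tilde\gamma}$ has a smooth density on $\R\setminus\{x_j\}$, where $x_j=(aj+b)/(cj+d)$. The points $x_j$ are distinct, so $D_{\tilde\gamma}$ has a smooth density $P$ on all of $\R$.

On each side of $x=0$, the function $P(x_j+x)$ is a finite linear combination of functions $|x|^\mu(\log|x|)^k$. Such a sum is its own asymptotic expansion at $0$, so it must coincide with the Taylor series of $P(x_j+x)$. Hence $P$ is a polynomial.

\medskip\noindent
{\it Step 2. $P=0$.}
By \eqref{eq:cocycle} and Step 1, $\delta^{-1}D_{\tilde\gamma}$ also has a polynomial density on $\R$. On the other hand, \eqref{eq:pi} and a change of variable show that, where $t=1+Nx\ne0$, this density is
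\[
P(x/t)\,t^{-2}\,v(t),\qquad v(t)=\begin{cases}t^{2\lambda}&(t>0),\\ i^{-\ell}|t|^{2\lambda}&(t<0).\end{cases}
\]
If $P\ne0$, then $v$ is a rational function. This forces $2\lambda\in\Z$ and $i^\ell=(-1)^{2\lambda}$, so $(\lambda,\ell)$ is exceptional.

In the exceptional case, $\Lambda_+(\alpha_\psi;s)$ has at most a simple pole at $0$, with residue $\xi_e(\alpha_\psi;0)$. By \eqref{eq:R} and [B2], the coefficient of the constant function in $R_{\alpha_\psi,\beta_\psi}(x)$ $(x>0)$ is then zero for every $\psi$. Lemma \ref{lem:twist} gives $P(x_j)=0$ for all $j\in J$, and since $J$ is infinite, $P=0$.

\medskip\noindent
{\it Step 3. $D_{\tilde\gamma}=0$.}
We have shown that every $D_{\tilde\gamma}$ is supported in $\{\infty\}$. This applies also to $D_{\delta^{-1}\tilde\gamma}=\delta^{-1}D_{\tilde\gamma}$, so $D_{\tilde\gamma}$ is supported in $\{\delta\infty\}=\{1/N\}$ as well. Its support is therefore empty. This proves Theorem \ref{thm:main}. \qed

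\end{document}
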